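\documentclass[prd,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Dual Inflation at Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend dual inflation, in which the inflaton is a modulus of softly
broken ${\cal N}=2$ Yang-Mills theory, from SU(2) to SU($n$) for every
$n$. On the real slice of the Coulomb branch we obtain the potential to
all instanton orders, at leading order in the soft breaking. We prove
that it has no stationary point besides the confining vacuum, that slow
roll cannot run away to infinity, and that each monopole condenses
where it becomes massless. The vacuum lies at the end of valleys with
${\rm SU}(n_1)\times{\rm SU}(n_2)$ confined, $n_1\geq n_2$, whose
potential and metric we find in closed form. These valleys are plateaus
with the fractional exponent $2n_2/n_1$, and their spectral index at
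$N$ $e$-folds is $n_s\simeq1-(1+\nu)/N$ with $\nu=n_2/n$. Once
symplectic groups are included, every rational $0<\nu\leq2/3$ occurs.
The original model is the case $\nu=1/2$.
\end{abstract}

\maketitle

The microwave background now probes the way in which an inflationary
potential approaches its plateau. Planck, ACT, SPT and BICEP/Keck give
$n_s=0.9682\pm0.0032$ and $r<0.034$, and the addition of DESI data moves
the tilt to $n_s=0.9728\pm0.0029$~\cite{data}. Such values are typical of
inverse power plateaus, $V\propto1-(\phi_0/\phi)^\gamma$, for which
$1-n_s\simeq2(\gamma+1)/[(\gamma+2)N]$~\cite{EI,KL}. It is therefore of
interest to have field theories in which both the exponent and the
descent from the plateau can be calculated.

Dual inflation, proposed by Garc\'{\i}a-Bellido~\cite{GB}, is such a
theory. It rests on the Seiberg-Witten solution for SU(2)~\cite{SW},
softly broken by a dilaton spurion~\cite{ADKM}, and has since received a
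detailed slow-roll treatment~\cite{EI}. As far as we know, it has not
been taken beyond SU(2). For higher rank the effective Lagrangian is
known~\cite{AM,EMM}, but it involves the periods of a curve of genus
$n-1$, and those papers study the vacuum structure near the points where
$n-1$ monopoles or dyons are massless~\cite{DS}. Inflation requires
global information, since the field might be trapped anywhere between
weak coupling and the vacuum.

In this letter we supply that information for all $n$. We first express
the potential on the real slice of moduli space as a coefficient of a
conformal map, and prove that it is strictly monotonic in each of $n-1$
global coordinates. We then solve exactly the one-dimensional valleys
that end at the vacuum, and derive
\begin{equation}\label{law}
n_s\simeq1-\frac{1+\nu}{N}\,,\qquad \nu=\frac{n_2}{n_1+n_2}\,,
\end{equation}
together with its corrections. Our assumptions are those of
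Ref.~\cite{GB}: the rigid low-energy Lagrangian is minimally coupled to
gravity, and a constant is added to cancel the vacuum energy. As there,
``exact'' means to all orders in the gauge dynamics and to leading order
in the soft parameter $f_0$.

Let us first state what we take from the literature. The Coulomb branch
of SU($n$) is described by the curve~\cite{curve}
\begin{equation}\label{curve}
y^2=T(x)^2-1\,,\quad
T=\frac12\Big(\frac2\Lambda\Big)^n\prod_{i=1}^n(x-x_i)\,,
\end{equation}
with $\sum x_i=0$ and $u=\sum x_i^2$, and by the differential $x\,dp$,
where
\begin{equation}\label{p}
p=\ln(T+y)=n\ln\frac{2x}\Lambda-\frac{u}{2x^2}+O(x^{-3})\,.
\end{equation}
We take $\Lambda>0$. The {\em real slice} is the set of real $T$ for
which all zeros of $T^2-1$ are real, familiar from the periodic Toda
chain and from Ref.~\cite{NO}. Such a $T$ has $n-1$ simple real critical
points $z_k$, where it equals $\pm\cosh h_k$ with alternating signs. A
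real polynomial with prescribed alternating critical values exists and
is unique up to an increasing affine change of $x$~\cite{Davis}. The
slice is thus the orthant $h_k\geq0$.

The real $x$ with $|T|\leq1$ form disjoint intervals, the bands $B$, and
we let $n_B$ be the number of zeros of $T$ in $B$. If $h_k>0$, the point
$z_k$ lies in an open gap between two bands. If $h_j=0$, the gap is
closed, $z_j$ is interior to a band, and the $j$th monopole is massless.
A {\em face} of the orthant is specified by its set of closed gaps,
which may be empty. From now on $k,l$ label open gaps and $j$ closed
ones. The periods are
\begin{equation}\label{periods}
a_B=\frac1{2\pi i}\oint_Bx\,dp\,,\qquad
I_k=\frac1\pi\int_{{\rm gap}\ k}\!{\rm Re}\,p\;dx\,.
\end{equation}
Here $a_B/n_B$ is a mean value of $x$ on $B$, and $\sum_Ba_B=0$. Hence
the sum $a^k$ of the $a_B$ to the right of gap $k$ is positive. With
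$\Lambda=Me^{is}$, where $M$ is the reduced Planck mass, the
prepotential obeys~\cite{ADKM,AM}
\begin{equation}\label{prep}
\frac{\partial{\cal F}}{\partial a^k}=2iI_k\,,\qquad
\frac{\partial{\cal F}}{\partial s}=\frac n\pi\,u\,,
\end{equation}
and the second relation holds in every duality frame. For $n=2$ this is
the normalization of Ref.~\cite{ADKM}, whose electric period is twice
ours.

Near a face we use the coordinates $a^k$ and $a_{D,j}=iI_j$, labelled
together by $\alpha,\beta$, and give the spurion $s$ the label $0$. Let
$\tau$ be the matrix of second derivatives of the prepotential in this
frame, and $b={\rm Im}\,\tau/4\pi$. The kinetic term is
$b_{\alpha\beta}\,\partial a^\alpha\partial\bar a^\beta$. (The metric of
Ref.~\cite{GB} omits the $1/4\pi$, which rescales $\Lambda/M$.) When $s$
is given the auxiliary component $f_0$, the monopole fields satisfy
$|m_j|=|\tilde m_j|$ and the potential is
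\begin{align}
V={}&(f_0b_{0\alpha}-X_\alpha)(b^{-1})^{\alpha\beta}
(f_0b_{0\beta}-\bar X_\beta)\nonumber\\
&+2\sqrt2\sum_j|a_{D,j}|^2|X_j|-f_0^2b_{00}+V_0\,,\label{Vfull}
\end{align}
see Eqs.~(3.7) and (3.13) of Ref.~\cite{AM}. Here
$X_j=-\sqrt2\,m_j\tilde m_j$, $X_k=0$, and $V_0$ is the added constant.

We can eliminate the monopoles by completing the square. Let $b^{kl}$ be
the inverse of the block $b_{kl}$, and put
$\hat b_j=b_{0j}-b_{jk}b^{kl}b_{0l}$. Provided that $\hat b_j\neq0$, the
minimum at small $a_D$ is at $X_j\simeq f_0\hat b_j$, and
\begin{align}
V={}&V_0+f_0^2\,(b_{0k}b^{kl}b_{0l}-b_{00})\nonumber\\
&+2\sqrt2f_0\sum_j|\hat b_j||a_{D,j}|^2
+O(|a_D|^4\ln|a_D|)\,.\label{Vred}
\end{align}
Only the diagonal couplings $b_{jj}$ are singular on the face, so the
first line is smooth in $a_D$. The second line then pins $a_{D,j}$ at a
value of order $f_0$, which changes $V$ only at order $f_0^3$. The light
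fields move on the face, with metric $b_{kl}$ and with the first line of
(\ref{Vred}) as their potential. We must now compute this potential and
show that $\hat b_j$ never vanishes.

Both follow from a single function. Consider a face with $g$ open gaps,
and let $R(x)=\prod_e(x-e)$, where $e$ runs over the $2g+2$ band ends.
Define
\begin{equation}\label{Omega}
\Omega'(x)=\frac{Q(x)}{\sqrt{R(x)}}\,,\qquad
\oint_B\Omega'dx=0\quad\mbox{for all }B\,,
\end{equation}
with $Q$ real and monic of degree $g+1$. Each condition forces a zero of
$Q$ inside the corresponding band. A nonzero polynomial of degree at
most $g$ cannot satisfy them all, so $Q$ exists and is unique, and it
has exactly one zero per band. The primitive
$\Omega=x-\sigma/x+O(x^{-2})$ is single valued off the bands, and is
real and increasing on the rest of the real axis. Along the upper side
of $B$ its real part is a constant $c_B$, while its imaginary part,
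$\pi\rho(x)$, rises from zero, turns once and returns to zero. Therefore
$\rho>0$ inside every band, and Cauchy's formula gives
\begin{equation}\label{Herglotz}
\sigma=\int\!\rho(t)\,dt>0\,,\quad
\Omega'(z_k)=1+\int\!\frac{\rho(t)\,dt}{(t-z_k)^2}>1\,.
\end{equation}
Geometrically, $\Omega$ maps the bands to vertical slits and $\sigma$ is
Schiffer's span~\cite{span}. The differential $d\Omega$ is also the one
associated with $\ln\Lambda$ in the Whitham approach~\cite{GMMM,EMM}.

Under any variation of $T$ at fixed $x$ we have $\delta p=\delta T/y$
and $\delta a_B=-\oint_B\delta p\,dx/2\pi i$. If the variation stays on
the face, $\delta T$ vanishes at each $z_j$, and $\delta p$ is a
polynomial divided by $\sqrt R$. At fixed $\Lambda$ this polynomial has
degree less than $g$, so it vanishes if all $\delta a_B$ do, and the
$a^k$ are good coordinates. For $\delta=\Lambda\partial_\Lambda$ at fixed
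$a^k$ it has degree $g+1$ and all the band periods vanish. Comparing
(\ref{p}) with (\ref{Omega}), we obtain
\begin{equation}\label{scale}
\Lambda\partial_\Lambda p=-n\,\Omega'\,,\qquad
\Lambda\partial_\Lambda u=2n\sigma\,.
\end{equation}

Next we keep $\Lambda$ fixed and allow the closed gaps to open. Near
$z_j$ write $\pm T=1+\varepsilon-t(x-z_j)^2/2$. To first order
$I_j=\varepsilon/\sqrt t$, and $\delta p\simeq i\,\delta I_j/(x-z_j)$ on
the upper side of the band. Now integrate $\Omega\,\delta p/2\pi i$
around a large circle, which gives $-\delta u/2$, and shrink the contour
onto the bands. The product $(\Omega-c_B)\,\delta p$ has no jump across
$B$, is bounded at its ends, and has residue $-\pi\rho(z_j)\delta I_j$
at $z_j$. Hence
\begin{equation}\label{du}
\delta u=2\sum_Bc_B\,\delta a_B+2\pi\sum_j\rho(z_j)\,\delta I_j\,.
\end{equation}
Inserting (\ref{scale}) and (\ref{du}) in (\ref{prep}), with
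$\partial_s=i\Lambda\partial_\Lambda$, we find
\begin{equation}\label{b0}
b_{0k}=0\,,\quad |\hat b_j|=\frac{n\rho(z_j)}{2\pi}\,,\quad
b_{00}=\frac{n^2\sigma}{2\pi^2}\,.
\end{equation}
Since $\rho(z_j)>0$, {\em at every point of every face all the massless
monopoles condense}. When all gaps are closed, $T$ is a Chebyshev
polynomial, $\Omega=\sqrt{x^2-\Lambda^2}$ and $\sigma=\Lambda^2/2$. In
that case (\ref{b0}) gives the known condensates proportional to
$\sin(\pi j/n)$~\cite{DS,AM}. This point is the vacuum identified in
Ref.~\cite{AM}. Choosing $V_0$ to cancel its energy, we have on all
faces
\begin{equation}\label{V}
V=V_0(1-W)\,,\quad W=\frac{2\sigma}{\Lambda^2}\,,\quad
V_0=\frac{n^2f_0^2\Lambda^2}{4\pi^2}\,.
\end{equation}
Under $a^k\to\bar a^k$ the couplings $b_{kl}$ and $b_{00}$ are even and
$b_{0k}$ is odd. This reflection preserves the metric and the potential,
so the restriction to real fields is consistent with the equations of
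motion.

We can now decide whether the inflaton can be trapped. Vary the $h_k$
within a face, and integrate $\Omega'\delta\Omega/2\pi i$ around a large
circle, which gives $-\delta\sigma$. Around $B$ the term
$\delta c_B\,\Omega'$ integrates to zero. The remainder has no jump, and
has poles only at the band ends, where
$\delta\Omega\simeq-\Omega'\delta e$. This yields a variational formula
of Rauch type,
\begin{equation}\label{Rauch}
\delta\sigma=\sum_e\delta e\;{\rm Res}_{x=e}\,\Omega'^{\,2}\,.
\end{equation}
Since $T(e)=\pm1$, the ends move by $\delta e=v(e)$, where
$v=-\delta T/T'$. The polynomial $\delta T$ has degree at most $n-2$ and
vanishes at the $z_j$, so that
\begin{equation}
v(x)=\sum_k\frac{v_k}{x-z_k}\,,\qquad
v_k=\frac{\sinh h_k}{|T''(z_k)|}\,\delta h_k\,.
\end{equation}
The rational function $v\,\Omega'^{\,2}$ behaves as $\sum_kv_k/x$ at
infinity. Adding up its residues gives
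$\delta\sigma+\sum_kv_k\Omega'(z_k)^2=\sum_kv_k$, that is,
\begin{equation}\label{mono}
\frac{\partial V}{\partial h_k}=\frac{2V_0}{\Lambda^2}\,
\frac{\sinh h_k}{|T''(z_k)|}\,\big[\Omega'(z_k)^2-1\big]>0\,,
\end{equation}
where the sign follows from (\ref{Herglotz}).

The potential is also continuous when gaps close. Indeed, the zeros of
$Q$ stay in the bands, and any limit of $Q$ must vanish at the new
double points of $R$, since otherwise a period passing through a closing
gap would diverge logarithmically. The remaining factor obeys
(\ref{Omega}) on the smaller face, and is fixed by uniqueness. We
conclude that {\em for every $n$ the potential increases strictly with
each $h_k$, satisfies $0\leq V<V_0$, and is stationary on no face except
the vacuum}. The bound $W\leq1$ by itself is a classical inequality
between span and capacity~\cite{span}.

This does not yet exclude a runaway, because the metric is not diagonal
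in the $h_k$. Homogeneity and Eq.~(\ref{prep}) imply
\begin{equation}\label{Euler}
I_k-a^l\partial_lI_k=\Lambda\partial_\Lambda I_k
=-\frac n{2\pi}\,\partial_ku\,,\quad
\partial_lI_k=2\pi b_{kl}\,.
\end{equation}
The function $\Psi=\frac12a^kI_k+nu/4\pi$ therefore has gradient
$\partial_k\Psi=2\pi b_{kl}a^l$. Moreover, $h_k={\rm Re}\,p(z_k)$ is
dimensionless and $p'(z_k)=0$, so (\ref{scale}) gives
$a^l\partial_lh_k=n\Omega'(z_k)$. Along any solution of the slow-roll
equations $3H\dot a^k=-\frac12b^{kl}\partial_lV$ we then have
\begin{equation}\label{Lyap}
3H\dot\Psi=-\pi n\sum_k\Omega'(z_k)\,
\frac{\partial V}{\partial h_k}<0\,.
\end{equation}
Since $\Psi\geq n\sum x_i^2/4\pi$, the motion is bounded. As long as all
the open $h_k$ exceed a fixed positive number, it stays in a compact set
on which the rate (\ref{Lyap}) is bounded away from zero, and this
cannot last because $\Psi\geq0$. Thus {\em every slow-roll trajectory on
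a face reaches any given neighbourhood of a smaller face in finite
time}.

There a further monopole condenses. If the field settles in the well
(\ref{Vred}), the same argument applies again, and the gaps close in
succession. We do not follow these brief captures, during which slow
roll fails. A static cascade of monopole condensations, driven by the
size of a different soft term, was found in Ref.~\cite{DDN}. Unless the
last gaps close together, the final stage takes place on an {\em edge}
of the orthant, where a single gap is open. The predictions below are
for trajectories that spend the observable $e$-folds on an edge.

Let the two bands of an edge contain $n_1\geq n_2$ zeros, so that
$\nu=n_2/n\leq1/2$. The curve is now elliptic. Its uniformization is
known~\cite{Janik}, and we derive the form we need. Map the complement
of the bands to the cylinder $0<{\rm Im}\,\xi<\ell/2$,
$\xi\sim\xi+\pi$, with the second band on top. The Green function with
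pole at $x=\infty$ is ${\rm Re}\,p/n$, and a fraction $\nu$ of its flux
ends on the second band. We may therefore place $x=\infty$ at
$\xi_0=i\nu\ell/2$. Let $\theta$ be Jacobi's $\theta_1$ with nome
$q=e^{-\ell}$, and $Z=\theta'/\theta$. Then
\begin{align}
x&=A\,[Z(\xi-\xi_0)-Z(\xi+\xi_0)]+{\rm const}\,,\nonumber\\
\Omega&=A\,[Z(\xi-\xi_0)+Z(\xi+\xi_0)]+{\rm const}\,,\label{unif}\\
\frac{{\rm Re}\,p}n&=\ln\left|\frac{\theta(\xi+\xi_0)}
{\theta(\xi-\xi_0)}\right|-2\nu\,{\rm Im}\,\xi\,,\nonumber
\end{align}
with $A$ imaginary. Each line is fixed by its singularity at $\xi_0$ and
its boundary values. The relation
$\theta(\xi+i\ell)=-e^{\ell-2i\xi}\theta(\xi)$ shows that on both
boundaries $x$ is real, ${\rm Re}\,p$ vanishes and ${\rm Re}\,\Omega$ is
constant, and that the two constants differ by $2|A|$.

Matching the last line to (\ref{p}) as $\xi\to\xi_0$ gives
$2|A|=\Lambda D$, where
$D=e^{-\nu^2\ell}|\theta(i\nu\ell)|/\theta'(0)$, or
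\begin{equation}\label{D}
D(\ell)=\frac{e^{\nu(1-\nu)\ell}}2\prod_{m=0}^\infty
\frac{(1-q^{2m+2\nu})(1-q^{2m+2-2\nu})}{(1-q^{2m+2})^2}\,.
\end{equation}
Thus $\ell$ determines the curve, and it runs from $0$ at the vacuum to
$\infty$ at weak coupling. The difference of the first two lines of
(\ref{unif}) gives $\sigma=2|A|^2Z'(i\nu\ell)$, where
$Z'(\xi)=-\sum_{m\in\mathbb Z}\sin^{-2}(\xi+im\ell)$.

To find the metric, denote the periods of the open gap by $a$ and $I$.
Along the edge $\delta p\,dx$ is a multiple of $d\xi$. Its integrals
around a band and across the gap give $dI/da=\ell/\pi$, so that
$b_{11}=\ell/2\pi^2$. By (\ref{du}), $du/da=2\Lambda D$, and
(\ref{Euler}) becomes $\pi I=a\ell-n\Lambda D$. Differentiating this
with respect to $\ell$ leaves $a=n\Lambda D'(\ell)$. The canonical field
is defined by $d\phi^2=2b_{11}da^2$, and we arrive at the exact model
\begin{align}
V&=\frac{f_0^2\mu^2}4\left[1-\sum_{m\in\mathbb Z}
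\frac{D(\ell)^2}{\sinh^2[(m+\nu)\ell]}\right],\label{Vedge}\\
\frac{d\phi}{d\ell}&=\mu\sqrt\ell\,D''(\ell)\,,\qquad
\mu=\frac{n\Lambda}\pi\,.\label{phi}
\end{align}
Apart from the scale $\mu$, the gauge group enters only through $\nu$.
For $n=2$, in terms of complete elliptic integrals with
$k^2=2/(1+u/\Lambda^2)$, one has $\ell=2\pi K'/K$, $D=\pi/(kK)$ and
$W=2(K-E)/(k^2K)-1$, which is the potential of Ref.~\cite{GB}.

Let us now compute the spectra. For $\mu\ll M$ inflation takes place at
large $L\equiv2\nu\ell$, where
\begin{equation}\label{asym}
D\simeq\tfrac12\,e^{(1-\nu)L/2}\,,\qquad W\simeq c\,e^{-\nu L}\,,
\end{equation}
with relative errors $O(e^{-\kappa L})$. Here $c=1$ and
$\kappa=\min\{1,(1-2\nu)/\nu\}$ for $\nu<1/2$, while $c=2$ and
$\kappa=1$ for $\nu=1/2$. The exact expressions are convergent sums of
exponentials, so (\ref{asym}) may be differentiated with errors of the
same order. Asymptotically $\phi\propto\sqrt L\,D$, and the plateau is
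approached as $W\propto(\sqrt{L}/\phi)^{2n_2/n_1}$.

The slow-roll relation $dN=V\,d\phi/(M^2V_\phi)$ becomes
\begin{equation}\label{NL}
N_L\equiv\frac{dN}{dL}=CLe^L(1-W)\,,\quad
C=\frac{(1-\nu)^4\mu^2}{32\,c\,M^2}\,,
\end{equation}
and integrates to
\begin{equation}\label{N}
N=Ce^L\left[L-1-W\,\frac{(1-\nu)L-1}{(1-\nu)^2}\right].
\end{equation}
We have dropped the lower limit, at $N_L\sim1$, which shifts $N$ by an
amount of order one and matters only at second order in slow roll. The
slow-roll parameters are $\epsilon=\frac12\,d\ln V/dN$ and
$\eta=d\ln V_\phi/dN$, with
$V_\phi\propto L^{-1/2}e^{-(1+\nu)L/2}$. From $n_s=1+2\eta-6\epsilon$
and $r=16\epsilon$ we obtain
\begin{align}
n_s&=1-\frac1{N_L}\left[1+\nu+\frac1L+\frac{3\nu W}{1-W}\right],
\label{ns}\\
r&=\frac{8\nu W}{N_L(1-W)}\,,\qquad
f_0^2=\frac{6\pi^2A_s\,r\,M^4}{\mu^2(1-W)}\,,\label{r}
\end{align}
where $A_s=V/(24\pi^2\epsilon M^4)$ is the scalar power. For $W\ll1$,
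\begin{equation}\label{nsL}
n_s=1-\frac1N\left(1+\nu-\frac\nu L-\frac1{L^2}\right),
\end{equation}
which is (\ref{law}) with the corrections due to the running coupling.

We must also check that the other fields are heavy. On the complexified
edge the potential is $V_0+f_0^2(b_{01}^2/b_{11}-b_{00})$, with $b_{00}$
harmonic in $a$. On the real axis $b_{01}=0$, and the homogeneity
relation $\partial_a\tau_{01}=-ia\,\partial_a\tau_{11}$ gives
$\partial b_{01}/\partial\,{\rm Im}\,a=a\,\partial_ab_{11}$. The real
axis is a geodesic, so the Laplacian of $V$ is the sum of $V_{\phi\phi}$
and the squared transverse mass:
\begin{equation}\label{mperp}
m_\perp^2+V_{\phi\phi}=f_0^2\left(\frac{d\ln b_{11}}{d\ln a}\right)^2
=\left(\frac{f_0D'}{\ell D''}\right)^2.
\end{equation}
On the plateau $V_{\phi\phi}<0$ and $H^2<f_0^2\mu^2/12M^2$, so
\begin{equation}\label{heavy}
\frac{m_\perp}H\gtrsim\frac{4\sqrt3\,M}{(1-\nu)L\,\mu}\,.
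\end{equation}

The masses of the pinned fields are set by the half-widths $\Lambda_B$
of the bands. When these are small compared with the separations
$d_{BB'}$, the factors of $T$ that belong to other bands are nearly
constant on $B$, and those of $\Omega'$ tend to one. On $B$, therefore,
$\pm T$ becomes a Chebyshev polynomial of degree $n_B$ and $\pi\rho$ a
semicircle of radius $\Lambda_B$. Comparing leading coefficients and
using (\ref{Herglotz}), we get
\begin{equation}\label{match}
\Big(\frac{\Lambda_B}2\Big)^{n_B}\!\prod_{B'\neq B}d_{BB'}^{\,n_{B'}}
\simeq\Big(\frac\Lambda2\Big)^n,\quad
W\simeq\sum_B\frac{\Lambda_B^2}{\Lambda^2}\,.
\end{equation}
The first relation is the scale matching for an SU($n_B$) subgroup. It
explains the fractional exponent: the slope of the plateau comes from
the binding energy of the confined subgroups, whose scales fall as the
inflaton grows.

On an edge $d\simeq\Lambda D$, so $\Lambda_1\simeq\Lambda e^{-\nu^2\ell}$
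and $\Lambda_2\simeq\Lambda e^{-(1-\nu)^2\ell}$, in agreement with
(\ref{asym}). By (\ref{Vred}) and (\ref{b0}), the pinned fields of a
band with $n_B\geq2$ have squared masses of order $f_0\Lambda_B$, and
the neglected terms in $V$ are of order $f_0^3\Lambda_B$ and $f_0^4$, up
to logarithms. The varying part of $V$ is of order $f_0^2\Lambda_1^2$.
At fixed $n$ the expansion in $f_0$ thus requires
\begin{equation}\label{valid}
f_0\ll\Lambda_1\,,\qquad f_0\ll\Lambda_2\ \mbox{ if }n_2\geq2\,.
\end{equation}
Since $H\ll f_0$, the pinned fields are then heavy. When (\ref{heavy})
is large as well, the edge attracts nearby trajectories and the
perturbations are adiabatic.

\begin{table}[t]
\caption{\label{tab}Values of the elementary formulas
(\ref{NL})--(\ref{r}) at $L=13$, for $N=55$ and
$A_s=2.1\times10^{-9}$. Second-order slow-roll terms, of order
$10^{-3}$ in $n_s$, are not included.}
\begin{ruledtabular}
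\begin{tabular}{cccccc}
group&$(n_1,n_2)$&$n_s$&$10^4\,r$&$\Lambda/M$&$f_0/\Lambda_1$\\
\hline
SU(2)&(1,1)&0.9735&2.0&0.16&0.008\\
SU(4)&(2,2)&0.9735&2.0&0.081&0.015\\
SU(3)&(2,1)&0.9762&5.9&0.043&0.04\\
SU(4)&(3,1)&0.9775&13&0.026&0.08\\
SU(5)&(4,1)&0.9782&21&0.019&0.11
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} shows that these conditions can be met together with the
observed amplitude. In every row $\kappa=1$ and $m_\perp>10H$. All the
tilts lie within two standard deviations of the value quoted above with
DESI data, while the microwave background alone prefers larger $\nu$.
The first row belongs to the model of Refs.~\cite{GB,EI} and is shown
for comparison. We do not recover the value $n_s=0.91$ reported in
Ref.~\cite{GB}, which is incompatible with an inverse square plateau at
60 $e$-folds.

Larger values of $\nu$ are provided by the symplectic groups. For even
$n\geq4$, the curve of pure ${\rm USp}(n-2)$ is (\ref{curve}) with $T$
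even and $T(0)^2=1$, and its prepotential is a constant multiple of the
restricted one~\cite{Sp}. We choose the vacuum angle so that
$T(0)=(-1)^{n/2}$. The real slice is then the part of the orthant with
$h_k=h_{n-k}$ and $h_{n/2}=0$. It is the fixed set of the symmetry
$x\to-x$ on the faces where the middle gap is closed, so it inherits
monotonicity, condensation and the absence of runaways.

An edge now has three bands, with $(n',n-2n',n')$ zeros and
$1\leq n'<n/2$. At large separation $d$, Eq.~(\ref{periods}) gives
$a\propto d$ and $b_{11}\propto\ln(d/\Lambda)+{\rm const}$, while
(\ref{match}) gives $W\propto d^{-2\nu/(1-\nu)}$ with
\begin{equation}\label{nuSp}
\nu=1-\frac{\max\{n',\,n-2n'\}}n\,.
\end{equation}
The corrections are powers of $\Lambda/d$. Define $L$ by
$d\propto e^{(1-\nu)L/2}$, with its origin chosen so that
$b_{11}\propto L$. Then Eqs.~(\ref{NL})--(\ref{ns}) hold with other
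constants $c$ and $C$, and both (\ref{nsL}) and the first equality in
(\ref{mperp}) are unchanged. As a check,
${\rm USp}(2)={\rm SU}(2)$ has bands $(1,2,1)$ and returns $\nu=1/2$.
For $n'\leq n/3$ we have $\nu=2n'/n$, which takes every rational value
in $(0,2/3]$. The largest is already reached by USp(4) with bands
$(2,2,2)$, for which $n_s\simeq1-5/(3N)\simeq0.970$ at $N=55$.

We have thus shown that dual inflation is one member of an infinite
family of calculable models. For every unitary and symplectic group, the
real slice descends from weak coupling to the confining vacuum with no
false vacuum and no slow-roll runaway. The valleys that end at the
vacuum are inverse power plateaus, given for SU($n$) by
Eqs.~(\ref{D})--(\ref{phi}) at all values of the coupling. Their
exponent is a ratio of integers fixed by the pattern of confinement, and
within this family a measurement of $n_s$ at known $N$ is a measurement
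of that ratio.

Several questions remain open. We have not determined which edge is
selected by given initial conditions, nor the spectra of trajectories on
which a gap closes during the observable $e$-folds. Reheating, and hence
$N$, depends on the coupling to ordinary matter. Finally, the inflaton
in Table~\ref{tab} takes values between about $M$ and $2.5M$, compared
with $1.4M$ in the example of Ref.~\cite{GB}. Planck-suppressed
operators, including a nonminimal coupling to curvature, are absent by
assumption both here and there, and an embedding in supergravity or
string theory would have to control them.

\end{document}
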